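\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
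\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Degenerate quantum codes obey Delsarte's bound]{Degenerate quantum codes obey Delsarte's bound,\\ with an application to the subfield metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A pure $((n,K,d))_q$ quantum code satisfies $Kq^n\le D_{q^2}(n,d)$, where $D_{q^2}(n,d)$ is the optimum of Delsarte's linear program for classical codes over an alphabet of size $q^2$. We prove that, up to a factor $e^{o(n)}$, this inequality holds for every quantum code with $K\ge2$, degenerate or not and additive or not, in every local dimension and at every relative distance. We also prove a converse: the linear program of Shor and Laflamme has pure solutions up to this bound. Thus the quantum program has exactly the exponent of the classical one, and degeneracy does not change it. In particular, every qubit code satisfies $d\le(1-\ln2+o(1))n<0.307n$ for large $n$. As an application to biased noise, we show that for every $\lambda\ge1$ there are qubit codes of positive rate, given by the Hermitian construction, whose relative $\lambda$-subfield distance is not reached by any long CSS code, pure or impure.
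\end{abstract}
\maketitle

\section{Introduction}

A quantum error-correcting code need not distinguish all the errors it corrects, because different errors may act in the same way on the code space. This phenomenon, called \emph{degeneracy} or \emph{impurity}, has no classical counterpart. It is the main obstacle to upper bounds for quantum codes. A pure code behaves like a classical code and inherits the classical bounds, whereas the packing arguments behind those bounds fail for a degenerate one.

The obstacle appears in the recent work of Galindo, Hernando, Ruano and San-Jos\'e~\cite{GHRS} on biased noise. They use the $\lambda$-subfield metric of Grassl, Horlemann and Weger~\cite{GHW}, in which a phase-shift error has weight $1$ and any other error has weight $\lambda$. They construct Hermitian dual-containing cyclic codes and show that several short ones beat all \emph{pure} CSS codes of the same length and dimension. Impure codes are outside their comparison, since tables of classical bounds do not apply to them, and no advantage is shown for long codes.

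Behind this restriction there is a question as old as the subject: do the bounds for pure codes hold for all codes? The strongest general asymptotic bounds for classical codes come from Delsarte's linear program~\cite{Delsarte}. Examples are the bounds in~\cite{MRRW,Aaltonen} and the recent improvements for binary codes in~\cite{OpenAI,AG,Salmon}. Let $D_Q(n,d)$ be the optimum of this program for an alphabet of size $Q$. Shor and Laflamme~\cite{SL} and Rains~\cite{RainsW,RainsN} introduced a linear program for quantum codes, and for a pure $((n,K,d))_q$ code it gives $Kq^n\le D_{q^2}(n,d)$.

For arbitrary codes, the standard tool is the inequality of Ashikhmin and Litsyn~\cite{AL}. In it, the value at weight $0$ of a certain quotient, which is Delsarte's bound, is replaced by the maximum of the quotient over all weights below $d$. This maximum has to be estimated anew for each test function, and it is not always attained at $0$. In this way Ashikhmin and Litsyn obtained the Hamming bound and the first linear programming bound for qubits in restricted ranges of distances. Zhang and Chen have recently proved the exact Hamming bound for qubits~\cite{ZCH}, and have analysed the maximum for further families of test functions~\cite{ZC}. All these results concern particular bounds.

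In this paper we treat all test functions at once. Our main result is Theorem~\ref{thm:main}. It states that, for every integer $q\ge2$ and every fixed $\delta\in(0,1-q^{-2})$, each $((n,K,d))_q$ code with $K\ge2$ and $d\ge\delta n$ satisfies
\begin{equation}\label{eq:intro}
  K\,q^n\ \le\ e^{o(n)}\,D_{q^2}(n,\lceil\delta n\rceil).
\end{equation}
Neither purity nor additivity is assumed. Hence every asymptotic bound that Delsarte's method gives for $q^2$-ary codes, whether or not it is known today, holds for all quantum codes. The theorem also states that the program of Shor and Laflamme has pure solutions whenever $2\le K\le e^{-\varepsilon n}q^{-n}D_{q^2}(n,\lceil\delta n\rceil)$ and $n$ is large. So no test function for that program, and in particular none of those in~\cite{AL,ZC}, gives a smaller exponent than~\eqref{eq:intro}. As an explicit consequence (Corollary~\ref{cor:threshold}), the relative distance of qubit codes is asymptotically at most
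\[
  1-\ln2=0.3068\ldots,
\]
to be compared with Rains's bound $(3-\sqrt3)/4=0.3169\ldots$~\cite{Rains03}.

We then return to the subfield metric. Theorem~\ref{thm:subfield} shows that, for every $\lambda\ge1$, the Hermitian construction gives qubit codes of positive rate whose relative $\lambda$-subfield distance exceeds that of all long CSS codes. For large $\lambda$, CSS codes stay about $1/(2\sqrt\lambda)$ or more below the value $1/2$, while Hermitian codes come within $O(\ln\lambda/\lambda)$ of it. The case $\lambda=1$ shows that the CSS restriction lowers the asymptotic relative distance in the Hamming metric, a comparison discussed in~\cite{XYZ}.

The proof of~\eqref{eq:intro} has two parts. First, we bound degenerate codes by means of \emph{kernels}, that is, probability distributions with nonnegative Fourier transform. Only the mean weight of the kernel and its value at $0$ enter the bound, and no maximum over the weights occurs. The role of the mean weight is reminiscent of the criterion of Alrabiah and Guruswami~\cite{AG}, and functions with this double positivity are also used in~\cite{ZC}. Second, we show that kernels are as strong as arbitrary Delsarte functions in the range of rates relevant to quantum codes. Here we use an obstacle problem for subharmonic functions. The idea of controlling Delsarte functions by such a problem is due to Salmon~\cite{Salmon}, who determined the binary exponent with it, following the mass concentration argument of~\cite[Chapter~1]{OpenAI}. To turn the solution into a kernel we use a positivity theorem of De Angelis~\cite{DeAngelis}, as Bergweiler and Eremenko did in~\cite{BE}. In our case positivity is needed in two bases simultaneously.

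Section~\ref{sec:prelim} recalls the two linear programs and the subfield metric. The bound by kernels is proved in Section~\ref{sec:kernels}, and kernels are constructed in Section~\ref{sec:obstacle}. Section~\ref{sec:main} contains the main theorem, and Section~\ref{sec:subfield} the comparison with CSS codes.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be an abelian group of order $Q\ge2$, and set $\theta=1-1/Q$. We write $\wt(x)$ for the Hamming weight of $x\in G^n$, and $\one_0$ for the indicator function of the zero vector. Functions on $G^n$ are real and even. Fix a nondegenerate symmetric bicharacter $\chi$ of $G$, and put
\[
  \widehat f(y)=\sum_{x}f(x)\prod_i\chi(x_i,y_i),\qquad \ip fg=\sum_xf(x)g(x),\qquad \|f\|_1=\sum_x|f(x)|.
\]
Transforming twice multiplies a function by $Q^n$, and $\ip fg=Q^{-n}\ip{\widehat f}{\widehat g}$. We call $f$ \emph{doubly positive} if $f\ge0$ and $\widehat f\ge0$. This property is preserved by pointwise products and by tensor products.

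A function is \emph{radial} if it depends only on the weight. Averaging over the vectors of each weight commutes with the Fourier transform. For radial $f$, the MacWilliams identity reads
\begin{equation}\label{eq:mac}
  W_f(z):=\sum_xf(x)z^{\wt(x)}=Q^{-n}\sum_y\widehat f(y)\,(1+(Q-1)z)^{n-\wt(y)}(1-z)^{\wt(y)}.
\end{equation}

\emph{Delsarte's bound}~\cite{Delsarte} $D_Q(n,d)$ is the maximum of $\sum_xB(x)$ over the radial doubly positive functions $B$ with $B(0)=1$ and $B(x)=0$ for $0<\wt(x)<d$. By duality,
\begin{equation}\label{eq:dual}
  D_Q(n,d)=\min\Big\{\frac{Q^nf(0)}{\widehat f(0)}:\ f\text{ radial},\ \widehat f\ge0,\ \widehat f(0)>0,\ f(x)\le0\text{ for }\wt(x)\ge d\Big\}.
\end{equation}
Using the radial average of $f\otimes\one_0$ in~\eqref{eq:dual}, one gets
\begin{equation}\label{eq:short}
  D_Q(n+1,d)\le Q\,D_Q(n,d).
\end{equation}

Let $q\ge2$ be an integer. An $((n,K,d))_q$ \emph{code} is a $K$-dimensional subspace of $(\C^q)^{\otimes n}$, with projector $\Pi$, such that $\Pi E\Pi$ is a multiple of $\Pi$ for every operator $E$ acting on fewer than $d$ qudits. Take $G=\Z_q^2$, so that $Q=q^2$, and let $E_x$, $x\in G^n$, be the usual error basis. Let $A$ and $B$ be the radial averages of $K^{-2}|\Tr(E_x\Pi)|^2$ and $K^{-1}\Tr(E_x\Pi E_x^\dagger\Pi)$. By~\cite{SL,RainsW,RainsN},
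\begin{equation}\label{eq:SL}
  0\le A\le B,\qquad A(0)=B(0)=1,\qquad A(x)=B(x)\ \text{ if }\wt(x)<d,\qquad \widehat A=\frac{q^n}{K}\,B.
\end{equation}

\begin{definition}
For a real number $K\ge2$, the triple $(n,K,d)$ is \emph{feasible} if~\eqref{eq:SL} has a radial solution. It is \emph{purely feasible} if there is such a solution with $A(x)=0$ for $0<\wt(x)<d$.
\end{definition}

Since $\widehat B=Kq^nA$, a purely feasible triple satisfies $Kq^n\le D_{q^2}(n,d)$.

Finally, we recall the subfield metric for qubits~\cite{GHW,GHRS}. For $\lambda\ge1$, the $\lambda$-\emph{subfield weight} of $x\in\F_4^n$ is the number of its entries equal to $1$ plus $\lambda$ times the number of its entries outside $\F_2$. Here $1$ represents the phase flip. The distance $d_\lambda$ of a stabilizer code is the least weight of a nontrivial logical operator. A linear code $C\subseteq\F_4^n$ containing its Hermitian dual gives an $[[n,2\dim C-n]]_2$ code whose distance $d_\lambda$ is at least the minimum $\lambda$-subfield weight of $C$. A CSS code is given by linear codes $C_2\subseteq C_1\subseteq\F_2^n$. It encodes $k=\dim C_1-\dim C_2$ qubits, and its distances $d_X$ and $d_Z$ are the minimum Hamming weights of $C_1\setminus C_2$ and $C_2^\perp\setminus C_1^\perp$. By~\cite[Proposition~4.3]{GHRS},
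\begin{equation}\label{eq:cssdist}
  d_\lambda=\min\{d_Z,\lambda d_X\}.
\end{equation}

\section{An upper bound for degenerate codes}\label{sec:kernels}

This section is valid for every $Q\ge2$. We introduce kernels and show that a good kernel controls every doubly positive function at the middle weights. We then apply this fact to the enumerators of a code.

\subsection{Kernels}

\begin{definition}
A \emph{kernel} of length $m$ is a doubly positive probability distribution $g$ on $G^m$. Its \emph{rate} is $\frac1m\log_Q(Q^mg(0))\in[0,1]$. For $\delta>0$, let $\varrho_Q(\delta)$ be the infimum of the rates of the kernels, of any length $m$, whose mean weight is less than $\delta m$.
\end{definition}

Taking tensor products shows that $\varrho_Q$ is convex, hence continuous, and it is clearly nonincreasing. Mixtures of $\one_0$ with the uniform distribution show that $\varrho_Q(\theta)=0$. Therefore
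\begin{equation}\label{eq:strict}
  \varrho_Q(\delta')\le\frac{\theta-\delta'}{\theta-\delta}\,\varrho_Q(\delta)\qquad\text{for }0<\delta<\delta'\le\theta.
\end{equation}

We will use a theorem of Darroch~\cite{Darroch}: if a sum of independent Bernoulli variables has an integer mean, then the mean is its most likely value.

\begin{lemma}\label{lem:regular}
Let $0<\delta\le\theta$ and $\varepsilon>0$. There are $\eta_0>0$ and kernels $g=g_n$ of length $n$ with the following properties. For each $0<\eta\le\eta_0$ and all large $n$, the rate of $g$ is less than $\varrho_Q(\delta)+\varepsilon$, and every radial doubly positive function $B$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item $B(x)\le2(n+1)^2\ip gB$ whenever $\delta n\le\wt(x)\le(\theta+\eta)n$;
\item $\sum_{\wt(x)\ge\delta n}g(x)B(x)\le\frac14\ip gB$;
\item $\sum_{\wt(x)>(\theta+\eta)n}\widehat g(x)B(x)\le\frac16\ip{\widehat g}B$.
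\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\delta'<\delta$ and a kernel $g_0$ of some length $m$, with mean weight less than $\delta'm$ and rate less than $\varrho_Q(\delta)+\varepsilon$. After adding small multiples of $\one_0$ and of a constant, and normalizing, we may assume that $g_0>0$ and $\widehat g_0>0$. Let $g$ be the tensor product of $\lfloor n/m\rfloor$ copies of $g_0$ and, on the remaining coordinates, copies of a fixed kernel of length $1$ with the same strict positivity. For large $n$ the rate of $g$ is as stated. By Hoeffding's inequality, the mass of $g$ on the weights above $\delta'n$ is exponentially small. By continuity, there is $t\in(0,1)$, independent of $n$, such that $t^{-\wt}g$ and $t^{-\wt}\widehat g$ are doubly positive. Set $\eta_0=(\theta-\delta')/(Q-1)$.

(a) Some weight $v\le\delta'n$ carries $g$-mass at least $1/(2(n+1))$. Let $j$ be an integer with $\delta n\le j\le(\theta+\eta)n$, so that $v\le j\le n-v/(Q-1)$. Let $\pi_p$ be the distribution of a vector $e$ with independent coordinates, each of which is a uniform nonzero element with probability $p$ and is zero otherwise. If $\wt(x)=v$, then $\wt(x+e)$ is a sum of $n$ independent Bernoulli variables. Its mean goes from $v$ to $n-v/(Q-1)$ as $p$ goes from $0$ to $1$. Choose $p$ so that the mean is $j$. Then $\wt(x+e)=j$ with probability at least $1/(n+1)$. Writing $B_j$ for the value of $B$ at weight $j$, we get
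\[
  \frac{B_j}{2(n+1)^2}\le\ip{g*\pi_p}{B}=Q^{-n}\sum_y\widehat g(y)\widehat\pi_p(y)\widehat B(y)\le Q^{-n}\ip{\widehat g}{\widehat B}=\ip gB.
\]

(b) and (c). Every doubly positive function $V$ satisfies
\[
  \sum_x(\theta n-\wt(x))V(x)=\frac1Q\sum_{\wt(y)=1}\widehat V(y)\ge0.
\]
By Markov's inequality, at least a fraction $1/(n+1)$ of the mass of $V$ lies on the weights below $\theta n+1$. Apply this to $V=t^{-\wt}UB$, where $U$ is $g$ or $\widehat g$. It gives $\ip UB\ge t^{\theta n+1}\|V\|_1/(n+1)$, and hence
\[
  \sum_{\wt(x)>(\theta+\eta)n}U(x)B(x)\le t^{(\theta+\eta)n}\|V\|_1\le(n+1)\,t^{\eta n-1}\ip UB.
\]
This proves (c) and bounds the high weights in (b). By (a), the remaining weights in (b) contribute an exponentially small multiple of $\ip gB$.
\end{proof}

\begin{corollary}\label{cor:classical}
If $0<\delta\le\theta$, then $D_Q(n,\lceil\delta n\rceil)\le Q^{(\varrho_Q(\delta)+o(1))n}$.
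\end{corollary}
\begin{proof}
Let $B$ be admissible in the definition of $D_Q$. By Lemma~\ref{lem:regular}(b), $\ip gB\le\frac43g(0)$. On the other hand, $\ip gB\ge Q^{-n}\widehat g(0)\widehat B(0)=Q^{-n}\sum_xB(x)$.
\end{proof}

\subsection{The bound}

We state the main result of this section for two pairs of enumerators, so that it also covers CSS codes.

\begin{theorem}\label{thm:pair}
Let $\delta_1,\delta_2\in(0,\theta]$ and $\varepsilon>0$, and let $n$ be large enough. For $i=1,2$, let $A_i,B_i$ be radial functions on $G^n$ with $0\le A_i\le B_i$, $A_i(0)=B_i(0)=1$, and $A_i(x)=B_i(x)$ for $\wt(x)<\delta_in$. Assume that $\widehat A_1=a_1B_2$ and $\widehat A_2=a_2B_1$, and that $\Lambda:=Q^n/(a_1a_2)\ge2$. Then
\[
  \tfrac1n\log_Q\Lambda\le\varrho_Q(\delta_1)+\varrho_Q(\delta_2)-1+\varepsilon.
\]
\end{theorem}
\begin{proof}
Fourier inversion gives $\widehat B_1=\Lambda a_1A_2$ and $\widehat B_2=\Lambda a_2A_1$, so $B_1$ and $B_2$ are doubly positive. Let $g_i$ be the kernel given by Lemma~\ref{lem:regular} for $\delta_i$ and $\varepsilon/3$, fix $\eta$ valid for both, and set $s_i=\ip{g_i}{B_i}>0$. By Parseval's identity and Lemma~\ref{lem:regular}(b),
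\begin{equation}\label{eq:two}
  Q^{-n}a_1\ip{\widehat g_1}{B_2}=\ip{g_1}{A_1}\ge\tfrac34s_1,\qquad Q^{-n}\Lambda a_1\ip{\widehat g_1}{A_2}=s_1.
\end{equation}
Since $\Lambda\ge2$, it follows that $\ip{\widehat g_1}{A_2}\le\frac23\ip{\widehat g_1}{B_2}$.

Split the sum $\ip{\widehat g_1}{B_2}$ according to the weight. The weights below $\delta_2n$, where $B_2=A_2$, contribute at most $2/3$ of it. By Lemma~\ref{lem:regular}(c), the weights above $(\theta+\eta)n$ contribute at most $1/6$ of it. At the other weights we have $B_2\le2(n+1)^2s_2$, by Lemma~\ref{lem:regular}(a) applied to $g_2$. As $\sum_y\widehat g_1(y)=Q^ng_1(0)$, we obtain
\[
  \tfrac16\ip{\widehat g_1}{B_2}\le2(n+1)^2s_2\,Q^ng_1(0).
\]
Together with~\eqref{eq:two}, this gives $s_1\le16(n+1)^2a_1g_1(0)s_2$. The same inequality holds with the indices exchanged. Multiplying the two, we get $\Lambda\le256(n+1)^4Q^ng_1(0)g_2(0)$, and the result follows.
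\end{proof}

\begin{corollary}\label{cor:quantum}
Let $Q=q^2$ and $0<\delta\le\theta$. If $(n,K,\lceil\delta n\rceil)$ is feasible, then $Kq^n\le Q^{(\varrho_Q(\delta)+o(1))n}$, where the $o(1)$ does not depend on $K$.
\end{corollary}
\begin{proof}
Take $A_i=A$, $B_i=B$ and $a_i=q^n/K$ in Theorem~\ref{thm:pair}. Then $\Lambda=K^2$.
\end{proof}

\section{Kernels from an obstacle problem}\label{sec:obstacle}

We must now compare $\varrho_Q$ with Delsarte's bound. A function admissible in~\eqref{eq:dual} may oscillate at the weights below $d$, so it cannot be used as a kernel. Instead, we construct a subharmonic function lying above $\frac1n\ln|W_f|$ for all functions $f$ of a given rate, and we approximate it by enumerators of kernels. We refer to~\cite{Ransford} for the standard facts of potential theory.

\subsection{The extremal function}

Fix a real number $S>4$, which will play the role of the alphabet size. Let $\D$ be the open unit disc and $\T$ its boundary. Consider the involution and the circle
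\[
  \iota(z)=\frac{1-z}{1+(S-1)z},\qquad \Gamma=\iota(\T)=\{z:|1+(S-1)z|=|1-z|\}.
\]
The circle $\Gamma$ has diameter $[-2/(S-2),0]$, so it lies in $\D\cap\{\re z\le0\}$. For a polynomial $P$ regarded as having degree $m$, and for a function $u$ with $u(z)=\ln|z|+O(1)$ at infinity, put
\[
  P^*(w)=(1+(S-1)w)^mP(\iota(w)),\qquad u^*(w)=u(\iota(w))+\ln|1+(S-1)w|.
\]
The coefficients of $P^*$ are nonnegative if and only if $P$ is a nonnegative combination of the polynomials $(1+(S-1)z)^{m-j}(1-z)^j$.

We call a function $u$ \emph{dominated} if $u(z)\le u(|z|)$ for all $z$ in its domain. Functions and measures are \emph{symmetric} if they are invariant under complex conjugation. The Green potential of a measure $\sigma$ on $\D$ is
\[
  \cG\sigma(z)=\int\ln\Big|\frac{1-\bar\xi z}{z-\xi}\Big|\,d\sigma(\xi).
\]

\begin{lemma}\label{lem:left}
If $\sigma$ is a finite positive symmetric measure on $\Gamma$, then $-\cG\sigma$ is dominated on $\D$.
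\end{lemma}
\begin{proof}
We have $\ln|(z-\xi)/(1-\bar\xi z)|^2=\ln(1-\alpha/|1-\bar\xi z|^2)$, where $\alpha=(1-|z|^2)(1-|\xi|^2)$. The function $y\mapsto\ln(1-\alpha/y)$ is increasing and concave. The average of $|1-\bar\xi z|^2$ and $|1-\xi z|^2$ is $1+|\xi z|^2-2\re\xi\,\re z$. Since $\re\xi\le0$, this is at most the common value of the two expressions at the point $|z|$. Pair $\xi$ with $\bar\xi$ and integrate.
\end{proof}

\begin{lemma}\label{lem:theta}
For $0<\kappa<1$, the function
\[
  \Theta(\phi)=\sum_{k\in\Z}\frac{\kappa^{|k|}}{1+\kappa^{|k|}}\,e^{ik\phi}
\]
is even, nonnegative, and nonincreasing on $[0,\pi]$.
\end{lemma}
\begin{proof}
Consider the weak closure of the set of probability measures on the circle with an even density that is nonincreasing on $[0,\pi]$. It is closed under mixtures. It is also closed under convolution, as one checks on indicators of centered arcs. It contains the measure with Fourier coefficients $(1+k^2/\alpha^2)^{-1}$, whose density is proportional to $\cosh(\alpha(\pi-|\phi|))$. By the product formula for $\cosh$, it contains the measure with coefficients $\sech(kt)$, for every $t>0$. If $\kappa=e^{-2t}$, then
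\[
  \frac{2\kappa^{|k|}}{1+\kappa^{|k|}}=1-\tanh|kt|=1-\sqrt{1-\sech^2(kt)}=\sum_{j\ge1}c_j\sech^{2j}(kt),
\]
with $c_j>0$ and $\sum_jc_j=1$. Hence the continuous function $2\Theta$ is the density of a measure in this class.
\end{proof}

\begin{proposition}\label{prop:potential}
Let $-\frac12\ln S\le c<0$. There is a continuous symmetric subharmonic function $u=u_{S,c}$ on $\C$, harmonic outside $\T\cup\Gamma$, such that:
\begin{enumerate}[label=(\alph*)]
\item $u(z)=\ln|z|$ for $|z|\ge1$, and $u(0)\le c$;
\item if $v\le0$ is subharmonic on $\D$ and $v(z)\le c+\ln|1-z|$ on $\Gamma$, then $v\le u$ on $\D$;
\item $u$ and $u^*$ are dominated;
\item near the point $1$, the restrictions of $u$ to the two sides of $\T$ extend harmonically across $\T$, and the same holds for $u^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The obstacle.} Define $\kappa\in(0,1)$ by $\kappa+1/\kappa=S-2$, so that $S=(1+\kappa)^2/\kappa$. We use the coordinate $\zeta=te^{i\phi}$ on $\D$ given by $z=(\zeta-\kappa)/(1-\kappa\zeta)$; Green potentials are invariant under this change. The circle $\Gamma$ becomes $t=\kappa$, and $z=0$ becomes $\zeta=\kappa$. Since $1-z=(1+\kappa)(1-\zeta)/(1-\kappa\zeta)$, on $\Gamma$ we have
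\begin{equation}\label{eq:obstacle}
  c+\ln|1-z|=c+\ln(1+\kappa)-\sum_{k\ge1}\frac{\kappa^k-\kappa^{2k}}{k}\cos k\phi.
\end{equation}
Identify an even function $h=\sum_kh_ke^{ik\phi}$ with the measure $h\,d\phi/2\pi$ on $\Gamma$. Expanding the Green function gives
\begin{equation}\label{eq:green}
  -\cG h=h_0\ln t-\sum_{k\ge1}\frac{h_k\kappa^k(t^{-k}-t^k)}{k}\cos k\phi\qquad(\kappa\le t\le1).
\end{equation}
Put
\[
  a=\frac12-\frac{c+\ln(1+\kappa)}{\ln\kappa},\qquad h=\Theta-a,\qquad H=-\cG h,\qquad H_0=-\cG\Theta.
\]
The hypothesis $c\ge-\frac12\ln S$ means that $a\ge0$, so $H_0\le H$. By~\eqref{eq:obstacle} and~\eqref{eq:green}, $H=c+\ln|1-z|$ on $\Gamma$. Moreover, $H$ is continuous, harmonic outside $\Gamma$, and zero on $\T$. By Lemma~\ref{lem:theta}, $H_0$ is subharmonic.

\emph{Definition of $u$.} On $\D$, let $u$ be the largest subharmonic minorant of $H$. It is symmetric, and $H_0\le u\le0$. By Poisson modification, $u$ is harmonic outside $\Gamma$ and on the open set $\{u<H\}$. Thus $u=-\cG\sigma_\Gamma$, where $\sigma_\Gamma$ is a positive measure supported on $\Gamma\cap\{u=H\}$. The function $u$ is continuous on this support, hence everywhere, by the continuity principle. We have $u(0)\le H(0)=c$. A function $v$ as in (b) satisfies $v\le H$ by the maximum principle, which proves (b).

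Extend $u$ by $\ln|z|$ outside $\D$. Since $H_0\le u\le0$, the derivative $\partial_tu$ at $t=1$, taken from inside, is at most $\partial_tH_0$. At $t=1$, \eqref{eq:green} gives
\begin{equation}\label{eq:normal}
  \partial_tH_0=\sum_{k\in\Z}\frac{\kappa^{2|k|}}{1+\kappa^{|k|}}e^{ik\phi},\qquad \partial_t\ln|z|=\sum_{k\in\Z}\kappa^{|k|}e^{ik\phi}.
\end{equation}
The second expression exceeds the first by $\Theta\ge0$. Hence the extension is subharmonic, and (a) holds.

\emph{Monotonicity.} We claim that $b=H-u\ge0$ is a nondecreasing function of $\phi\in[0,\pi]$ on $\Gamma$. Let $\tau$ be the reflection of the $\zeta$-disc in a diameter of angle $\phi_0\in(0,\pi)$, and let $\D_+$ be the open half-disc containing $\zeta=\kappa$. By Lemma~\ref{lem:theta}, $h\ge h\circ\tau$ on $\Gamma\cap\D_+$, so $H-H\circ\tau$ is subharmonic on $\D_+$. Therefore
\[
  v:=H-b\circ\tau=u\circ\tau+(H-H\circ\tau)
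\]
is subharmonic on $\D_+$. It is at most $H$, and it equals $u$ on the boundary of $\D_+$. Replacing $u$ by $\max\{u,v\}$ on $\D_+$ gives a subharmonic minorant of $H$. By maximality $v\le u$, that is, $b\le b\circ\tau$ on $\D_+$. As $\phi_0$ is arbitrary, the claim follows.

\emph{Proof of (c).} The function $u$ is dominated by Lemma~\ref{lem:left} and (a). For $w\in\T$ we have $u^*(w)=c+\ln S-b(\iota(w))$. By the claim, this is an even function of $\arg w$, nonincreasing on $[0,\pi]$. Its Poisson integral $\Psi$ has the same property on every circle $|w|=\text{const}$, so $\Psi$ is dominated. On $\D$ the function $u^*$ is subharmonic, and its Riesz measure $\sigma'$ is symmetric and supported on $\iota(\T)=\Gamma$. Hence $u^*=\Psi-\cG\sigma'$ is dominated there, by Lemma~\ref{lem:left}. For $|w|>1$, the function $u^*(w)-\ln|w|$ is harmonic, also at infinity. So $u^*(w)=\ln|w|+\Psi(1/\bar w)$, which is dominated too.

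\emph{Proof of (d).} The measure $\sigma_\Gamma$ is nonzero because $u(0)<0$, and it has no atoms because $u$ is continuous. So $b$ vanishes at infinitely many points of $\Gamma$. By the claim, it vanishes on an arc of $\Gamma$ around $z=0$. Thus $u^*$ is constant on an arc of $\T$ around $1$, and so is $u$. Now apply the Schwarz reflection principle.
\end{proof}

\subsection{Polynomials that are positive in two bases}

We use the following result of De Angelis~\cite{DeAngelis}; see also~\cite{BE}.

\begin{theorem}[De Angelis]\label{thm:DA}
Let $p(z)=\sum_{j=0}^Mp_jz^j$ be a real polynomial with $p_0,p_1,p_{M-1},p_M>0$, such that $|p(z)|<p(|z|)$ for all $z\in\C\setminus[0,\infty)$. Then all sufficiently high powers of $p$ have positive coefficients.
\end{theorem}

\begin{proposition}\label{prop:poly}
Let $u=u_{S,c}$ and $\varepsilon>0$. There is a polynomial $P$, of some degree $m$, such that $P$ and $P^*$ have nonnegative coefficients and $|\frac1m\ln P-u|\le\varepsilon$ on $[0,1]$.
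\end{proposition}
\begin{proof}
It is enough to obtain an error $O(\varepsilon)$, for small $\varepsilon$.

\emph{Step 1: preparation.} The functions $\psi_1=\ln\max\{1,|z|\}$ and $\psi_2=\ln\max\{|1+(S-1)z|,|1-z|\}$ are dominated, and they satisfy $\psi_1^*=\psi_2$ and $\psi_2^*=\psi_1+\ln S$. Replace $u$ by $(1-2\varepsilon)u+\varepsilon\psi_1+\varepsilon\psi_2$. Properties (c) and (d) of Proposition~\ref{prop:potential} still hold, and now the radial derivatives of $u$ and $u^*$ have a strictly positive jump at $1$. So, near $1$,
\[
  u=\ln\max\{|F_-|,|F_+|\},
\]
where $F_\pm$ are holomorphic, zero-free and positive on the real axis, and $F_+/F_-$ is injective and has modulus $1$ exactly on $\T$. The same holds for $u^*$, with other functions $F_\pm$. Also $u(z)=c_0+\int\ln|z-\xi|\,d\sigma(\xi)$, where $\sigma$ is a symmetric probability measure on $\T\cup\Gamma$ without atoms.

\emph{Step 2: the zeros.} Let $\ell$ be a large integer. Travel along the upper half of $\T$, starting at $1$, and along the upper half of $\Gamma$, starting at $0$. On each half, mark a point whenever the $\sigma$-measure of the traversed arc reaches a value $(j-\frac12)/\ell$, $j=1,2,\dots$, smaller than the measure of that half. Put $P_\ell(z)=e^{\ell c_0}\prod(z-\xi)$, where $\xi$ runs over the marked points and their conjugates. The degree of $P_\ell$ is $\ell+O(1)$, and $P_\ell$ and $P_\ell^*$ are positive on the real axis.

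The counting measure of the zeros, divided by $\ell$, tends weakly to $\sigma$. Hence $\frac1\ell\ln|P_\ell|\to u$ in $L^1_{\rm loc}$, and locally uniformly outside $\T\cup\Gamma$. Since $u$ is continuous, we also have $\frac1\ell\ln|P_\ell|\le u+o(1)$ uniformly on compact sets. Near $1$, the $\sigma$-measure of the arc of $\T$ from $1$ to $z$ is $\frac1{2\pi}\arg(F_+/F_-)(z)$. So, in a fixed neighborhood of $1$, the polynomial $P_\ell$ has the same zeros as $F_-^\ell+F_+^\ell$. All these statements also hold for $P_\ell^*$ and $u^*$, because $\iota$ exchanges the two circles and their starting points.

\emph{Step 3: behavior on circles.} Let $I\subset(0,\infty)$ be a compact interval and $\gamma>0$. We claim that $\frac1\ell\ln P_\ell\to u$ uniformly on $I$ and that, for large $\ell$,
\begin{equation}\label{eq:almost}
  |P_\ell(te^{i\phi})|\le P_\ell(t)\,e^{\gamma\ell\phi^2}\qquad(t\in I,\ |\phi|\le\pi).
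\end{equation}
The same proof will give the same statements for $P_\ell^*$ and $u^*$.

Near a point $t_0\in I\setminus\{1\}$, the function $e_\ell=\frac1\ell\ln|P_\ell|-u$ is harmonic, is even in $\phi$, and tends to $0$ with all its derivatives. Hence $e_\ell(te^{i\phi})-e_\ell(t)=o(1)\phi^2$. Since $u$ is dominated, \eqref{eq:almost} holds near $t_0$.

Near $1$, use instead $e_\ell=\frac1\ell\ln|P_\ell/(F_-^\ell+F_+^\ell)|$. It is harmonic and tends to $0$ in $L^1$, hence with all its derivatives in a smaller neighborhood. The quotients $\phi^{-2}\ln|F_\pm(te^{i\phi})/F_\pm(t)|$ are continuous in $(t,\phi)$. They are at most $0$ for $t=1$, where $\ln|F_\pm|=u$, so they are at most $\gamma/2$ near $1$. The triangle inequality applied to $F_-^\ell+F_+^\ell$ now gives~\eqref{eq:almost} near $1$.

These two cases also prove the uniform convergence on $I$. By compactness, \eqref{eq:almost} holds for $t\in I$ and $|\phi|\le\phi_0$, with some $\phi_0>0$. For $|\phi|\ge\phi_0$, it follows from
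\[
  \tfrac1\ell\ln|P_\ell(te^{i\phi})|\le u(te^{i\phi})+o(1)\le u(t)+o(1)=\tfrac1\ell\ln P_\ell(t)+o(1).
\]

Now set $R=(1+z)^{\lceil\varepsilon\ell\rceil}P_\ell$, so that $R^*=(2+(S-2)w)^{\lceil\varepsilon\ell\rceil}P_\ell^*$. On a circle of radius $t\in I$, the modulus of either linear factor is at most its value at $t$ times $e^{-\beta\phi^2}$, where $\beta>0$ depends only on $I$ and $S$. Taking $\gamma<\varepsilon\beta$, we get, for large $\ell$,
\begin{equation}\label{eq:dom}
  |R(z)|\le R(|z|)\quad\text{and}\quad|R^*(z)|\le R^*(|z|)\qquad\text{whenever }|z|\in I.
\end{equation}

\emph{Step 4: a change of variables.} Let $M=\deg R$, and regard $R$ as the form $X^MR(Y/X)$. Then $R^*=R\circ J$. Here $J$, and the matrix $T$ that we will use, are
\[
  J=\begin{pmatrix}1&S-1\\1&-1\end{pmatrix},\qquad T=\begin{pmatrix}1&0\\0&1\end{pmatrix}+\tau\begin{pmatrix}2\\1\end{pmatrix}\begin{pmatrix}1&1\end{pmatrix},
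\]
with a small $\tau>0$. Since $J^{-1}=J/S$, both $T$ and $T'=J^{-1}TJ$ have positive entries. Fix $\tau$ first. Then choose $I$ to contain $Y/X$ for all $(X,Y)$ in the images under $T$ and $T'$ of the nonzero vectors with nonnegative entries, and then choose $\ell$.

Let $p(z)=R(T(1,z))$, so that $p^*(w)=R^*(T'(1,w))$. We check the hypotheses of Theorem~\ref{thm:DA} for $p$; the argument for $p^*$ is identical. Let $X_0,Y_0>0$ with $Y_0/X_0\in I$. By~\eqref{eq:dom} and the maximum principle, $R(X_0,Y_0)>0$ is the maximum of $|R|$ on the bidisc $|X|\le X_0$, $|Y|\le Y_0$. By homogeneity, $|R|$ is strictly smaller in the interior. If $z\notin[0,\infty)$, then $T(1,z)$ lies in the interior of the bidisc with radii $T(1,|z|)$. Hence $|p(z)|<p(|z|)$.

The maximum property also shows that both partial derivatives of $R$ are nonnegative at $(X_0,Y_0)$, and by Euler's identity they are not both zero. The coefficients $p_0$ and $p_M$ are the values of $R$ at the two columns of $T$. The coefficients $p_1$ and $p_{M-1}$ are the derivatives of $R$ at one column in the direction of the other. So all four are positive.

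By Theorem~\ref{thm:DA}, for large $j$ both $P=p^j$ and $P^*=(p^*)^j$ have positive coefficients. Finally, $u$ is continuous and $T(1,t)=(1,t)+O(\tau)$ for $t\in[0,1]$. By Step 3, $\frac1M\ln p=u+O(\varepsilon)$ on $[0,1]$ if $\tau$ is small and $\ell$ is large.
\end{proof}

\subsection{A concentration theorem}

From now on in this section, $Q\ge4$. For $0<r<1$ we put $S(r)=1+(Q-1)/r>4$.

\begin{lemma}\label{lem:kernel}
Let $0<r<1$, $S=S(r)$, $-\frac12\ln S\le c<0$ and $\delta>0$. If $u_{S,c}(r)\ge\delta\ln r$, then
\[
  \varrho_Q(\delta)\le1+\frac{c+\delta\ln(1/r)}{\ln Q}.
\]
\end{lemma}
\begin{proof}
Let $P$ be given by Proposition~\ref{prop:poly}, and define a radial function $g$ on $G^m$ by $W_g(z)=P(rz)/P(r)$. It is a probability distribution. The polynomial $P(rz)$ is a nonnegative combination of the products $(1+(Q-1)z)^{m-j}(1-rz)^j$, and $1-rz$ is a convex combination of $1+(Q-1)z$ and $1-z$. By~\eqref{eq:mac}, $\widehat g\ge0$, so $g$ is a kernel.

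Since $s\mapsto\ln P(e^s)$ is convex and $u(1)=0$, the mean weight of $g$ is
\[
  \frac{rP'(r)}{P(r)}\le\frac{\ln P(1)-\ln P(r)}{\ln(1/r)}\le m\Big(\delta+\frac{2\varepsilon}{\ln(1/r)}\Big).
\]
Moreover, $g(0)=P(0)/P(r)\le\exp(m(c+\delta\ln(1/r)+2\varepsilon))$. Let $\varepsilon\to0$ and use the continuity of $\varrho_Q$.
\end{proof}

The main result of this section says that a function whose rate is below that of every kernel has almost no mass in the ball. No sign conditions are imposed on it.

\begin{theorem}\label{thm:concentration}
Let $Q\ge4$, $0<\delta<\theta$ and $\frac12\le R<\varrho_Q(\delta)$. There is $\eta>0$ such that, for every $n$ and every radial function $f$ on $G^n$ with $\|\widehat f\|_1\le Q^{Rn}\|f\|_1$,
\[
  \sum_{\wt(x)<\delta n}|f(x)|\le n\,e^{-\eta n}\|f\|_1.
\]
\end{theorem}
\begin{proof}
Choose $r<1$ with $R+\delta\log_Q(1/r)<\varrho_Q(\delta)$. Put $S=S(r)$ and $c=(R-1)\ln Q$, so that $-\frac12\ln S\le c<0$, and let $u=u_{S,c}$. By Lemma~\ref{lem:kernel}, $\eta:=\delta\ln r-u(r)>0$.

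Assume that $\|f\|_1=1$. Then $|W_f|\le1$ on $\D$. Since $1+(Q-1)z$ is a convex combination of $1+(S-1)z$ and $1-z$, its modulus is at most $|1-z|$ on $\Gamma$. Hence~\eqref{eq:mac} gives $|W_f(z)|\le e^{cn}|1-z|^n$ on $\Gamma$. By Proposition~\ref{prop:potential}(b) and (c), $|W_f(z)|\le e^{nu(r)}$ for $|z|=r$. As $f$ is radial, Cauchy's estimate gives
\[
  \sum_{\wt(x)=j}|f(x)|\le e^{nu(r)}r^{-j}\le e^{-\eta n}\qquad\text{for every }j<\delta n.\qedhere
\]
\end{proof}

\section{The linear programming bound for quantum codes}\label{sec:main}

In this section $q\ge2$ is an integer and $Q=q^2\ge4$. We first identify the exponent of Delsarte's bound in the range that we need.

\begin{proposition}\label{prop:equal}
If $0<\delta<\theta$ and $\varrho_Q(\delta)\ge\frac12$, then $D_Q(n,\lceil\delta n\rceil)=Q^{(\varrho_Q(\delta)+o(1))n}$.
\end{proposition}
\begin{proof}
The upper bound is Corollary~\ref{cor:classical}. Put $d=\lceil\delta n\rceil$, and suppose first that $\frac12\le R<\varrho_Q(\delta)$. Let $f$ attain the minimum in~\eqref{eq:dual}. Since $\sum_xf(x)>0$ and $f\le0$ at the weights $\ge d$, at least half of $\|f\|_1$ lies on the weights below $\delta n$. By Theorem~\ref{thm:concentration}, for large $n$,
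\[
  Q^nf(0)=\|\widehat f\|_1>Q^{Rn}\|f\|_1\ge Q^{Rn}\widehat f(0),
\]
that is, $D_Q(n,d)>Q^{Rn}$. This proves the result when $\varrho_Q(\delta)>\frac12$.

If $\varrho_Q(\delta)=\frac12$, take $\delta'<\delta$ and $n'=\lceil d/\delta'\rceil$. By~\eqref{eq:strict}, $\varrho_Q(\delta')>\frac12$. The first case and~\eqref{eq:short} give $D_Q(n,d)\ge Q^{n-n'}D_Q(n',d)\ge Q^{n-n'/2}$ for large $n$. Now let $\delta'\to\delta$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $q\ge2$, $0<\delta<1-q^{-2}$ and $\varepsilon>0$. For all large enough $n$, with $d=\lceil\delta n\rceil$, and for all real $K\ge2$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $(n,K,d)$ is feasible, and in particular if an $((n,K,d))_q$ code exists, then
\[
  Kq^n\le e^{\varepsilon n}D_{q^2}(n,d).
\]
\item If $Kq^n\le e^{-\varepsilon n}D_{q^2}(n,d)$, then $(n,K,d)$ is purely feasible.
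\end{enumerate}
\end{theorem}
\begin{proof}
(a) We have $Kq^n>Q^{n/2}$. If $\varrho_Q(\delta)<\frac12$, Corollary~\ref{cor:quantum} shows that no triple is feasible for large $n$. Otherwise, combine Corollary~\ref{cor:quantum} with Proposition~\ref{prop:equal}.

(b) Put $R=\varrho_Q(\delta)-\varepsilon/(2\ln Q)$. By Corollary~\ref{cor:classical}, the hypothesis implies $4Kq^n\le Q^{Rn}$ for large $n$. In particular, we may assume that $R\ge\frac12$. Let $\eta$ be given by Theorem~\ref{thm:concentration}, and take $n$ so large that $\xi:=ne^{-\eta n}<1/24$.

Write $\cF f=q^{-n}\widehat f$; this is a self-adjoint involution. We look for nonnegative radial functions $A'$ and $L$, supported on the weights $\ge d$, such that $A=\one_0+A'$ satisfies $\cF A=(A+L)/K$. Then $A$ and $B=A+L$ form a pure solution of~\eqref{eq:SL}. If there are no such functions, Farkas' lemma gives a radial function $p$ with
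\[
  p(x)\le0\ \text{ and }\ \cF p(x)\ge p(x)/K\quad\text{for }\wt(x)\ge d,\qquad \cF p(0)>p(0)/K.
\]
The last condition is equivalent to $\sum\cF p<K\sum p$, where the sums run over $G^n$. Put $N_1=\|p\|_1$ and $N_2=\|\cF p\|_1$, both positive. We claim that
\begin{equation}\label{eq:claim}
  N_2>\tfrac34KN_1\qquad\text{and}\qquad\sum\cF p<\tfrac14N_2.
\end{equation}
If $N_2>4KN_1$, this is clear, because $\sum\cF p<KN_1$. If $N_2\le4KN_1$, then Theorem~\ref{thm:concentration} applies to $p$ and gives $\sum p\le-(1-2\xi)N_1$. Hence $\sum\cF p<-\frac34KN_1$, and~\eqref{eq:claim} follows again.

By~\eqref{eq:claim}, $N_1\le N_2$, so Theorem~\ref{thm:concentration} applies to $\cF p$. The negative part of $\cF p$ has mass at most $\xi N_2$ on the weights below $d$. On the other weights its mass is at most $N_1/K<4N_2/(3K^2)\le N_2/3$. Therefore $\sum\cF p\ge(\frac13-2\xi)N_2>\frac14N_2$, contradicting~\eqref{eq:claim}.
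\end{proof}

When $c=-\frac12\ln S$, the extremal function is explicit. This gives a bound in closed form for the relative distance. For $S>4$ and $\kappa\in(0,1)$ with $\kappa+1/\kappa=S-2$, define
\[
  \delta^*(S)=\frac{1-\kappa}{1+\kappa}\Big(\frac12+2\sum_{k\ge1}\frac{\kappa^{2k}}{1+\kappa^k}\Big).
\]
This function is continuous, and it is at most $\frac12$ because $2\kappa^k\le1+\kappa^k$. As $S\to4$ we have $\kappa\to1$, and the expression becomes a Riemann sum. So we set
\[
  \delta^*(4):=\lim_{S\to4}\delta^*(S)=\int_0^\infty\frac{e^{-2x}}{1+e^{-x}}\,dx=1-\ln2.
\]

\begin{corollary}\label{cor:threshold}
Every $((n,K,d))_q$ code with $K\ge2$ satisfies $d\le(\delta^*(q^2)+o(1))n$. In particular, for qubits, $d\le(1-\ln2+o(1))n$.
\end{corollary}
\begin{proof}
Let $\delta^*(Q)<\delta<\theta$. Take $r$ close to $1$, so that $S=S(r)$ satisfies $\delta^*(S)\le\delta$, and let $c=-\frac12\ln S$. In the proof of Proposition~\ref{prop:potential} we then have $a=0$, and $u=H_0$ on $\D$. At $z=1$ we have $d\zeta/dz=(1-\kappa)/(1+\kappa)$, so by~\eqref{eq:normal} the left derivative of $u$ at $1$ is $\delta^*(S)$. Since $u$ is subharmonic and dominated, $u(e^s)$ is convex in $s$. Thus $u(r)\ge\delta^*(S)\ln r\ge\delta\ln r$.

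Applying Lemma~\ref{lem:kernel} and letting $r\to1$, we get $\varrho_Q(\delta)\le\frac12$. This holds for all $\delta\in(\delta^*(Q),\theta)$, so the inequality is strict by~\eqref{eq:strict}. By Corollary~\ref{cor:quantum}, there is no code with $K\ge2$ and $d\ge\delta n$ when $n$ is large.
\end{proof}

Table~\ref{tab:threshold} compares Corollary~\ref{cor:threshold} with the bounds of Rains~\cite{Rains03}, and with the relative distance at which the first linear programming bound for pure codes gives rate zero.

\begin{table}[ht]
\centering
\caption{Asymptotic upper bounds on $d/n$, rounded to four decimals.}\label{tab:threshold}
\begin{tabular}{@{}lccc@{}}
\toprule
$q$ & $2$ & $3$ & $4$\\
\midrule
Rains's bounds (all codes) & $0.3170$ & $0.4444$ & $0.4688$\\
First linear programming bound (pure codes) & $0.3161$ & $0.4164$ & $0.4644$\\
Corollary~\ref{cor:threshold} (all codes) & $0.3069$ & $0.4010$ & $0.4414$\\
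\bottomrule
\end{tabular}
\end{table}

\begin{remark}
Theorem~\ref{thm:main} does not say that a degenerate code can be replaced by a pure code with similar parameters, and part (b) produces enumerators, not codes. Part (b) concerns only the constraints~\eqref{eq:SL}. Additional ones, such as the shadow inequalities used in~\cite{Rains03}, may lower the bound further.
\end{remark}

\section{Comparison with CSS codes in the subfield metric}\label{sec:subfield}

In this section $q=2$. We combine Theorem~\ref{thm:pair}, for $G=\F_2$, with an existence result for Hermitian dual-containing codes. The kernels in the next lemma underlie the Elias bound and the first bound of~\cite{MRRW}; see~\cite{NS} for the Fourier viewpoint.

\begin{lemma}\label{lem:selfdual}
For $0<y<1$, we have $\varrho_2(y^2/2)+\varrho_2((1-y)/2)\le1$.
\end{lemma}
\begin{proof}
Write $y=2\sqrt{p(1-p)}$ with $0<p<\frac12$, and let $\pi_p$ be the Bernoulli distribution on $\F_2^m$. Let $\varphi$ be equal to $\sqrt{\pi_p}$ on the weights within $m^{2/3}$ of $pm$, and to $0$ elsewhere. Let $g$ and $g'$ be the probability distributions proportional to $\varphi*\varphi$ and $\widehat\varphi^{\,2}$. Both are kernels. Since $g'=\widehat g/(2^mg(0))$, their rates add up to $1$.

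By permutation invariance, the mean weight of $g$ is $(2p(1-p)+o(1))m=(y^2/2+o(1))m$. Moreover, $\varphi-\sqrt{\pi_p}\to0$ in $\ell^2$, and the unitary Fourier transform of $\sqrt{\pi_p}$ is $\sqrt{\pi_{(1-y)/2}}$. So the mean weight of $g'$ is $((1-y)/2+o(1))m$. The result follows from the continuity of $\varrho_2$.
\end{proof}

We say that the pair $(\lambda,\delta)$ is \emph{good} if, for some $t>0$,
\begin{equation}\label{eq:good}
  \ln\big(1+e^{-t}+2e^{-\lambda t}\big)+\delta t<\ln2.
\end{equation}
This is an open condition on $\delta$. The next lemma is the usual Gilbert--Varshamov argument.

\begin{lemma}\label{lem:gv}
If $(\lambda,\delta)$ is good, there is $R>0$ such that, for all large $n$, some Hermitian dual-containing code over $\F_4$ gives an $[[n,k]]_2$ code with $k\ge Rn$ and $d_\lambda\ge\delta n$.
\end{lemma}
\begin{proof}
The number of vectors of $\lambda$-subfield weight less than $\delta n$ is at most $e^{\delta tn}(1+e^{-t}+2e^{-\lambda t})^n$, which equals $2^{(1-2R)n}$ for some $R>0$. Choose $k\equiv n\pmod2$ with $Rn\le k<Rn+2$. Fix a Hermitian dual-containing code of dimension $(n+k)/2$, and let $C$ be its image under a uniformly random unitary transformation. By Witt's theorem, the unitary group has two orbits on the nonzero vectors, given by the parity of the Hamming weight. Each has at least $4^n/4$ elements. So a given nonzero vector lies in $C$ with probability at most $4\cdot2^{k-n}$, and the union bound concludes the proof.
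\end{proof}

Define
\[
  \Delta(\lambda)=\frac{3\lambda}{8(\lambda+1)}\quad(1\le\lambda\le2),\qquad \Delta(\lambda)=\frac{2\lambda+1-\sqrt{4\lambda+1}}{4\lambda}\quad(\lambda\ge2).
\]

\begin{theorem}\label{thm:subfield}
Let $\lambda\ge1$.
\begin{enumerate}[label=(\alph*)]
\item Every $[[n,k]]_2$ CSS code with $k\ge1$, pure or not, satisfies $d_\lambda\le(\Delta(\lambda)+o(1))n$.
\item There are $\delta>\Delta(\lambda)$ and $R>0$ such that, for all large $n$, the Hermitian construction gives an $[[n,k]]_2$ code with $k\ge Rn$ and $d_\lambda\ge\delta n$.
\item If $\lambda\ge5$, then codes of positive rate as in (b) exist with $\delta=\frac12-\frac{\ln\lambda}{2\lambda-1}$, whereas $\Delta(\lambda)=\frac12-\frac1{2\sqrt\lambda}+O(1/\lambda)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Write $\Delta=\Delta(\lambda)$. We first show that $\varrho_2(\Delta)+\varrho_2(\Delta/\lambda)\le1$. If $\lambda\ge2$, then $\Delta/\lambda=(1-2\Delta)^2/2$, and this is Lemma~\ref{lem:selfdual} with $y=1-2\Delta$. If $\lambda\le2$, then $\Delta$ and $\Delta/\lambda$ lie in $[\frac18,\frac14]$ and add up to $\frac38$. By convexity the sum is at most $\varrho_2(\frac18)+\varrho_2(\frac14)$, and we use Lemma~\ref{lem:selfdual} with $y=\frac12$. By~\eqref{eq:strict}, it follows that $\varrho_2(\delta)+\varrho_2(\delta/\lambda)<1$ for $\Delta<\delta<\frac12$.

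Consider a CSS code with $d_\lambda\ge\delta n$. By~\eqref{eq:cssdist}, $d_X\ge\delta n/\lambda$ and $d_Z\ge\delta n$. Let $A_1,B_1,A_2,B_2$ be the radial averages of the indicators of $C_2,C_1,C_1^\perp,C_2^\perp$. They satisfy the hypotheses of Theorem~\ref{thm:pair}, with $a_1=|C_2|$, $a_2=|C_1^\perp|$ and $\Lambda=2^k$. That theorem gives $k<0$ for large $n$, a contradiction.

(b) By Lemma~\ref{lem:gv}, it suffices to prove that $(\lambda,\Delta(\lambda))$ is good.

Let $\lambda=1+y$ with $0\le y\le1$. The pairs $(1,0.189)$ and $(2,0.277)$ are good, as one sees by taking $t=\ln13$ and $t=\ln5$. The left side of~\eqref{eq:good} is a convex function of $(t,\lambda t,\delta t)$. Hence every pair on the segment between them is good, that is, $(\lambda,0.189+0.088y)$ is good. On the other hand,
\[
  \Delta(\lambda)=\frac3{16}+\frac{3y}{16(2+y)}\le\frac3{16}+\frac{3y-y^2}{32}<0.189+0.088y,
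\]
because the polynomial $0.0015-0.00575y+y^2/32$ has no real roots.

Now let $\lambda\ge2$. With $\delta=\frac12-x$, condition~\eqref{eq:good} can be written as
\begin{equation}\label{eq:good2}
  \cosh(t/2)+e^{-(\lambda-1/2)t}<e^{xt}.
\end{equation}
For $\delta=\Delta(\lambda)$ we have $0<x\le\frac14$ and $\lambda=(1-2x)/(4x^2)$. Take $t=6x$. Since $\cosh3x\le e^{9x^2/2}$ and $e^{6x^2}-e^{9x^2/2}\ge\frac32x^2e^{9x^2/2}$, it is enough to check that
\[
  3+3x-\frac3{2x}-\ln\Big(\frac32x^2\Big)-\frac92x^2<0.
\]
The left side has derivative $(3-9x)+(3-4x)/(2x^2)>0$ on $(0,\frac14]$, and its value at $x=\frac14$ is less than $-0.16$.

(c) Take $x=\ln\lambda/(2\lambda-1)$ and $t=4x$ in~\eqref{eq:good2}. The left side is at most $e^{2x^2}+\lambda^{-2}$. For $\lambda\ge5$ we have $\lambda^{-2}\le2x^2<e^{4x^2}-e^{2x^2}$, so the pair is good. The expansion of $\Delta(\lambda)$ follows from its definition.
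\end{proof}

\begin{example}
The values of $\lambda$ obtained in~\cite{GHRS} for realistic biases lie between about $1.3$ and $4.2$. Table~\ref{tab:subfield} shows the two sides of Theorem~\ref{thm:subfield} for $\lambda=1,2,3,4$. The entries of its last row satisfy~\eqref{eq:good} with $e^{-t}=1/13$, $0.2$, $0.28$ and $0.35$, respectively.
\end{example}

\begin{table}[ht]
\centering
\caption{Asymptotic relative $\lambda$-subfield distance of qubit codes.}\label{tab:subfield}
\begin{tabular}{@{}lcccc@{}}
\toprule
$\lambda$ & $1$ & $2$ & $3$ & $4$\\
\midrule
Upper bound for all CSS codes & $0.1875$ & $0.25$ & $0.283$ & $0.305$\\
Reached by Hermitian codes of positive rate & $0.189$ & $0.277$ & $0.324$ & $0.353$\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
Theorem~\ref{thm:subfield} compares the largest attainable relative distances; it makes no claim at high rates. The codes in part (b) are obtained by a random choice, and we do not know an explicit family with $d_\lambda/n$ asymptotically above $\Delta(\lambda)$.
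\end{remark}

\end{document}
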